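# Integrability of the Hamiltonian formalism for scalar fields in a multicomponent cosmological background

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hamilton-Jacobi problem for a scalar field coupled to gravity and to several isentropic fluids is examined for an arbitrary analytic Lagrangian $\mathcal L(\phi,\dot\phi)$. We ask when it is completely solved by a conserved quantity that is algebraic, of any degree, in the Hubble rate and the fluid abundances. With four or more components this happens if and only if the field is barotropic, and the number four cannot be lowered. With dust and radiation alone, real scalar, tachyonic and generalized Born-Infeld fields are integrable if and only if their potential is constant. For the real scalar field, this also excludes integrals of every degree in the momenta at fixed generic abundances. Outside these families we find a non-barotropic deformation of the $\Lambda$CDM model whose general flat solution, with both dust and radiation, is given by elliptic functions. An open set of these solutions runs from a big bang to a de Sitter phase without ghost or gradient instabilities.

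## I. Introduction

Many descriptions of the dark sector rest on a scalar field, among them quintessence [1], $k$-essence [2] and the generalized Chaplygin gas (GCG) [3]. The Hamilton-Jacobi method [4] reduces their cosmological dynamics to first-order equations. A realistic model must also contain dust and radiation, and the question is how much of this reduction survives.

Bernardini and Bertolami [5] wrote the first-order equations for a general Lagrangian in an isentropic background and applied them to real scalar, tachyonic and generalized Born-Infeld fields. They also obtained an exact solution for the GCG with one extra component: dust, radiation or curvature. That solution keeps the field trajectory of the pure GCG. It is therefore a single orbit, for a potential that changes when the fluid is changed. The parametric solutions of Ref. [6] likewise deliver the potential as an output, and the Hamilton-Jacobi treatment of an extended GCG with baryons and radiation in Ref. [7] is numerical.

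General solutions for a *fixed* Lagrangian are known mainly in simpler backgrounds. Without fluids, there are lists of integrable potentials [8], a study of integrals up to cubic order [9], and recent symmetry classifications [10, 11]. Some models remain solvable with one fluid and curvature [12–14], and non-integrability has been proved for particular polynomial potentials [15]. The holographic model of Ref. [16] is solvable with dust, radiation and curvature together. We know of no earlier classification with several fluids that leaves both the Lagrangian and the degree of the integral arbitrary.

This work gives such a classification for four or more components, and settles the case of dust and radiation for the three families of Ref. [5]. The general strategy is classical: the reduction of algebraic integrals is due to Bruns, the expansion in a parameter to Poincaré, and the use of complex branching to Ziglin [17]. Here the expansion parameter is the inverse abundance of the fluids.

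Section II fixes the formalism and the notion of integrability. Section III treats arbitrary Lagrangians, and section IV treats dust and radiation. In section V we construct exactly solvable non-barotropic models and examine stability. Section VI contains the conclusions.

## II. Theoretical preliminaries

Let $\Pi=\partial\mathcal L/\partial\dot\phi$, and let $K(\phi,\Pi)=\Pi\dot\phi-\mathcal L$ be the energy density of the field. Its pressure is $\mathcal L$. We assume that $K$ is analytic on a connected domain with $K_{\Pi\Pi}\neq0$. In units $4\pi G=3$, the equations of Ref. [5] are

$$
\dot\phi=K_\Pi,\qquad \dot\Pi=-K_\phi-3H\Pi,\qquad \tfrac12H^2=K+\rho_a(a). \tag{1}
$$

We write the background density as

$$
a^4\rho_a=Q+q_*(a),\qquad Q=\sum_{i=1}^N\mu_i\,q_i(a). \tag{2}
$$

The $q_i$ are linearly independent analytic functions, the $\mu_i$ are the abundances, and $q_*$ is any analytic contribution that is held fixed. Radiation, dust and curvature contribute $R$, $Ma$ and $-ka^2/2$, respectively. Throughout, $N\geq2$.

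Set $P=a^3\Pi$ and $z=(\phi,P)$, with $\{f,g\}=f_\phi g_P-f_Pg_\phi$. Let a prime denote the derivative in conformal time $\eta$, and put $p=a'=a^2H$. Then

$$
z'=\{z,W\},\qquad p^2=2(Q+W),\qquad p'=Q_a+W_a, \tag{3}
$$

where

$$
W(a,z)=a^4K(\phi,P/a^3)+q_*(a). \tag{4}
$$

The Hamilton-Jacobi equation is $\frac12S_a^2=Q+W(a,\phi,S_\phi)$.

The ansatz $\Pi=\Pi(\phi)$ of Ref. [5] selects one orbit. All orbits are obtained from a conserved quantity $F(a,z;\mu)$. Solving $F=c$ for $P$ makes $P\,d\phi-p\,da$ closed, and its primitive is a complete integral $S$. Since every flow has local analytic integrals away from its fixed points, some restriction on $F$ is needed.

**Definition.** Let $\mathcal M$ be the field of meromorphic functions of $(a,z)$ on a complex polydisc, however small. Let $\mathcal M(\mu)$ be the rational functions of $\mu$ with coefficients in $\mathcal M$. The model is *integrable* if it has a conserved quantity $F$ that is algebraic over $\mathcal M(\mu)$ and is not a function of $\mu$ alone.

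This class contains every expression that is polynomial, rational or algebraic in $H$ and in the fluid densities, with arbitrary analytic coefficients in $(a,\phi,\Pi)$.

Differentiating the minimal polynomial of $F$ over $\mathcal M(\mu)(p)$ shows that all its coefficients are conserved. They cannot all depend on $\mu$ alone. Hence we may take

$$
F=A+pB,\qquad A,B\in\mathcal M(\mu). \tag{5}
$$

## III. Conserved quantities for general scalar fields

Introduce the operator

$$
\mathcal DB=2Q\,B_a+Q_aB. \tag{6}
$$

The parts of $F'=0$ that are odd and even in $p$ give

$$
A_a+\{B,W\}=0,\qquad \mathcal DB+\{A,W\}+2WB_a+W_aB=0. \tag{7}
$$

Expand at large abundances as $A=\sum A_j$ and $B=\sum B_j$. Here $A_j,B_j\in\mathcal M(\mu)$ are homogeneous of degree $j$ in $\mu$, and $j$ is bounded above. Then

$$
\partial_aA_j=-\{B_j,W\},\qquad
\mathcal DB_{j-1}=-\{A_j,W\}-2W\partial_aB_j-W_aB_j. \tag{8}
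$$

### A. A rank inequality

**Lemma 1.** *Let $B(a,\mu)$ be rational in $\mu$, with coefficients meromorphic in $a$. Suppose that $\mathcal DB=\sum_{j=1}^re_j(\mu)g_j(a)$, with $e_j$ rational, $g_j$ analytic and $0\le r\leq N-2$. Then $B=0$.*

*Proof.* Assume $B\neq0$, and take the $g_j$ linearly independent. Choose $a_0$ where the Wronskians of the $q_i$ and of the $g_j$ are nonzero, and put $x=a-a_0$. After linear changes of basis,

$$
q_i=x^{i-1}+O(x^i),\qquad g_j=x^{j-1}+O(x^j).
$$

Rescale $x\to\delta x$ and $\mu_i\to\delta^{1-i}\mu_i$, and let $\delta\to0$. Then $Q$ tends to $\bar Q=\sum\mu_ix^{i-1}$. The leading coefficient of $B$ in $\delta$ is a nonzero rational function $\bar B(x,\mu)$.

The leading terms of the products $e_jg_j$ carry distinct powers of $x$, so they cannot cancel. Therefore

$$
2\bar Q\bar B_x+\bar Q_x\bar B \tag{9}
$$

is either zero or a polynomial in $x$ of degree at most $r-1\leq N-3$.

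The roots of $\bar Q$ are simple for generic $\mu$. A pole of $\bar B$ of order $l$ away from these roots gives (9) a pole of order $l+1$. At a root it gives a pole of order $l$, with the nonzero factor $1-2l$. So $\bar B$ is a polynomial in $x$, of some degree $m\geq0$.

But then (9) has degree exactly $m+N-2$, since its top coefficient is proportional to $2m+N-1\ne0$. This is a contradiction. ∎

### B. Four or more components

Let $d$ be the largest integer such that $B_d\neq0$ or $A_d$ depends on $(a,z)$. Equation (8) with $j=d+1$ gives $\mathcal DB_d=0$, so $B_d=0$ by Lemma 1. Thus $f=A_d$ is independent of $a$ and does depend on $z$. The next equation is

$$
\mathcal DB_{d-1}=f_PW_\phi-f_\phi W_P. \tag{10}
$$

This holds for every $N\geq2$.

At fixed generic $z$, the right side of (10) has the form required in Lemma 1 with $r\leq2$. If $N\geq4$, it follows that $B_{d-1}=0$, so $\{f,W\}=0$ for all $a$. The $z$-gradients of $W$ and $W_a$ are then both parallel to that of $f$. Since $\partial_a(W-q_*)=a^3(K-3\mathcal L)$,

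$$
0=\{W,W_a\}=-3a^4\,(K_\phi\mathcal L_\Pi-K_\Pi\mathcal L_\phi). \tag{11}
$$

The pressure is therefore locally a function of the energy density: the field is *barotropic*.

Conversely, suppose (11) holds. Near a point where $\Pi K_\Pi\neq0$, the quantity $\Pi K_\Pi=K+\mathcal L$ is a function of $K$. The number density $\nu=\exp\int dK/(K+\mathcal L)$ obeys $\Pi\nu_\Pi=\nu$, so $\nu=g(\phi)\Pi$. Then $W$ depends on $z$ only through $g(\phi)P$, which is conserved. This converse is the known equivalence between barotropic and purely kinetic fields [18]. We have proved:

**Theorem 1.** *In a background with $N\geq4$ components, a scalar field is integrable if and only if it is barotropic, that is, locally purely kinetic after a field redefinition.*

The equations of state of the components are arbitrary and need not be linear. Section V C shows that the theorem fails for $N=3$.

## IV. Coupling to dust and radiation

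Now take $Q=R+Ma$ and $q_*=-ka^2/2$, with any fixed $k$. Put $b=-R/M$. By homogeneity we may set $M=1$ in (8), so that

$$
\mathcal D=2(a-b)\partial_a+1. \tag{12}
$$

Let $\mathcal C\subset\mathcal M(b)$ be the subfield of functions independent of $a$.

**Lemma 2.** *If $B\in\mathcal M(b)$ and $\mathcal DB$ is a $\mathcal C$-linear combination of functions $g_i\in\mathcal M$, then $B$ is a finite $\mathcal C$-linear combination of the functions $a^j\partial_a^lg_i$.*

*Proof.* Multiply by an element of $\mathcal C$ so that $g=\mathcal DB$ is polynomial in $b$. Suppose $B$ has a pole of order $l$ at $b=e(a,z)$, with $e_a\neq0$. If $e\neq a$, then $\mathcal D$ raises its order. If $e=a$, then $\mathcal D$ multiplies its leading coefficient by $1-2l$. Both are impossible, so the denominator of $B$ lies in $\mathcal C$ and can also be cleared.

Write $B=\sum B^{(l)}(a-b)^l$ and $g=\sum g^{(l)}(a-b)^l$, with coefficients in $\mathcal M$. Then

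$$
(2l+1)B^{(l)}=g^{(l)}-2\partial_aB^{(l-1)},\qquad B^{(-1)}=0,
$$

and the claim follows by induction. ∎

### A. The real scalar field Lagrangian and its regular extensions

Consider

$$
K=V(\phi)+\tfrac s2\Pi^2+O(\Pi^3),\qquad s=\pm1, \tag{13}
$$

holomorphic for $\phi$ in a disc and $|\Pi|<\Pi_0$. After normalizing $\phi$, this covers every Lagrangian that is analytic at $\dot\phi=0$ with a nonzero quadratic kinetic term and no linear one.

Suppose an integral (5) is given somewhere in this region. After shrinking its polydisc, we can choose $a_1>0$ so that the polydisc lies in $\{|a|>a_1\}\times\Omega$. Here $\Omega$ is the product of the $\phi$-disc and $\{|P|<\Pi_0a_1^3\}$. The function $W$ is holomorphic on this larger set.

*Dependence on the scale factor.* Put $\ell=\ln a$. Consider the $\mathcal C$-span of the functions $g\,\ell^i$, with $g$ holomorphic on $\{|a|>a_1\}\times\Omega$. It is closed under products and derivatives. By Laurent expansion and integration by parts, it is also closed under integration in $a$. Equation (8) and Lemma 2 then show inductively that it contains every $A_j$ and $B_j$. Thus these coefficients branch in $a$ only through polynomials in $\ell$.

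*Two monodromies.* Fix a generic $b>a_1$ and set

$$
R=\frac1{2\epsilon^2},\qquad M=-\frac1{2b\epsilon^2},\qquad a=b(1-\tau^2).
$$

Then $Q=\tau^2/2\epsilon^2$. On the branch $p=-\tau/\epsilon+\dots$, Eq. (3) becomes the Hamiltonian system

$$
\frac{dz}{d\tau}=2b\epsilon\left(1+\frac{2\epsilon^2W}{\tau^2}\right)^{-1/2}\{z,W\}. \tag{14}
$$

It conserves $\hat F=M^{-d}\sum_{j\leq d}(A_j+pB_j)=f+O(\epsilon)$. All series in $\epsilon$ below are formal, and no convergence is needed.

The region $|a|\leq a_1$ consists of two disjoint ovals around $\tau=\pm1$. From the base point $\tau=i$, draw a positive loop $C_\pm$ around each oval, within the half-plane $\pm\mathrm{Re}\,\tau\geq0$ and avoiding $\tau=0$. Along either loop, $\ell$ increases by $2\pi i$.

Integrating (14) along $C_\pm$ gives canonical maps $T_\pm=\mathrm{id}+O(\epsilon)$, with coefficients holomorphic on $\Omega$. They act on functions as $e^{Y_\pm}$, where $Y_\pm=\{\,\cdot\,,h_\pm\}$. The residues of $(1-\tau^2)^{-2}$ at $\pm1$ are $\mp\frac14$, so

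$$
h_\pm=2b\epsilon\oint_{C_\pm}W\,d\tau+O(\epsilon^2)
=\epsilon\left[\pm\kappa P^2+O(P^3)\right]+O(\epsilon^2),\qquad \kappa=-\frac{i\pi s}{2b}. \tag{15}
$$

At the base point, conservation along $j$ turns gives

$$
e^{jY_\pm}\hat F(z,\ell)=\hat F(z,\ell-2\pi ij)
$$

on every branch of $\ell$. At each order in $\epsilon$, both sides are polynomial in $j$ and $\ell$. Hence

$$
Y_+\hat F=Y_-\hat F=-2\pi i\,\partial_\ell\hat F.
$$

Since $\partial_\ell$ commutes with $Y_\pm$, we also have $[Y_+,Y_-]\hat F=0$. So $h_+-h_-$ and $\{h_+,h_-\}$ both commute with the nonconstant function $\hat F$. In two dimensions this forces

$$
\big\{h_+-h_-,\{h_+,h_-\}\big\}=0. \tag{16}
$$

This condition no longer involves $F$. By analyticity it holds on all of $\Omega$, including $P=0$.

*Fixed curves.* Solve (14) order by order, with $\phi=\phi_*$ and $P=0$ at $\tau=\pm1$. Since $W_\phi=a^4K_\phi$ and $W_P=aK_\Pi$, every order of $P$ vanishes at least like $a^5$. Thus $\Pi=P/a^3$ and $\phi$ are holomorphic inside $C_\pm$.

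These solutions are single-valued. Their values at $\tau=i$ therefore form a curve $\Gamma_\pm$ of fixed points of $T_\pm$, given by

$$
P=\gamma_\pm(\phi)=-2b\epsilon\,V_\phi\int_{\pm1}^{i}a^4d\tau+O(\epsilon^2). \tag{17}
$$

A point fixed by all $e^{jY_\pm}$ is a zero of $Y_\pm$, again by polynomiality in $j$. So $dh_\pm=0$ on $\Gamma_\pm$, and up to additive constants

$$
h_\pm=\epsilon\,U_\pm\,(P-\gamma_\pm)^2,\qquad U_\pm=\pm\kappa+O(\epsilon,P). \tag{18}
$$

On $\Gamma_-$, Eq. (16) reduces to $2\epsilon U_-\{h_+,P-\gamma_-\}^2=0$. Hence $Y_+$ is tangent to $\Gamma_-$, and $h_+$ is constant along it. From (17) and (18),

$$
h_+\big|_{\Gamma_-}=\kappa\epsilon^3\left(2b\int_{-1}^1a^4d\tau\right)^2V_\phi^2+O(\epsilon^4).
$$

The integral is positive, so $V_\phi$ is a constant, $V_1$.

*Linear potentials.* Now let $K=V+\frac s2\Pi^2$ exactly, and suppose $V_1\neq0$. Then

$$
\frac{dP}{d\tau}=-2b\epsilon V_1\left(a^4-\frac{\epsilon^2a^4W}{\tau^2}\right)+O(\epsilon^5),\qquad
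a^4W=\tfrac s2a^2P^2+a^8V-\tfrac k2a^6. \tag{19}
$$

Through first order in $\epsilon$, every solution has $P$ bounded and $\phi=O(1/a)$ as $\tau\to1$. Modulo $\epsilon^5$, the right side of (19) is therefore bounded near $\tau=1$ in any sector of finite angle.

It follows that $P_+(z)=\lim_{\tau\to1}P$ is defined modulo $\epsilon^5$ and is invariant under $T_+$. Thus $Y_+P_+=O(\epsilon^5)$.

By (18), $Y_+=\epsilon(P-\gamma_+)Z$, where the vector field $Z$ satisfies $Z\phi=2\kappa+O(\epsilon,P)$. Hence $ZP_+=O(\epsilon^4)$. Because $V_1\neq0$, we have $\gamma_-\neq\gamma_+$, so $Z$ is tangent to $\Gamma_-$. Consequently $dP_+/d\phi_*=O(\epsilon^4)$ along $\Gamma_-$.

On the other hand, the solutions defining $\Gamma_-$ have $P=O(\epsilon)$ and $\phi=\phi_*+O(\epsilon^2)$. Integrating (19) from $-1$ to $1$ through $\tau=i$, and then by parts, gives modulo $\epsilon^4$

$$
\frac{dP_+}{d\phi_*}=2b^9\epsilon^3V_1^2\int_{-1}^1\frac{(1-\tau^2)^8}{\tau^2}\,d\tau
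=-32\,b^9\epsilon^3V_1^2\int_{-1}^1(1-\tau^2)^7d\tau\neq0. \tag{20}
$$

This contradiction shows that $V$ is constant.

### B. Tachyonic and generalized Born-Infeld fields

The generalized Born-Infeld Hamiltonian density is [5]

$$
K=\left[V(\phi)^n+\Pi^n\right]^{1/n},\qquad n=1+\alpha>1, \tag{21}
$$

with $V,\Pi>0$. The tachyon is the case $\alpha=1$. Put $m=3n>3$ and $\Delta=V^na^m+P^n$, so that $W=a\Delta^{1/n}+q_*$.

Write $B_{d-1}=\Delta^{1/n}\psi$. Equation (10) becomes

$$
\Delta\left[2(a-b)\psi_a+\psi\right]+6V^n(a-b)a^{m-1}\psi
=f_PV^{n-1}V_\phi\,a^{m+1}-f_\phi P^{n-1}a. \tag{22}
$$

Fix generic $z$ and $b$. By Lemma 2, $\psi$ is a finite sum of real powers of $a$, divided by a power of $\Delta$.

A pole of $\psi$ of order $l\geq1$ at a zero of $\Delta$ would survive in (22), with the factor $1/n-l\neq0$. So $\psi$ is entire in $\ln a$.

Group its terms as $\psi=\sum_ca^c\psi_c(a^m)$, with $\psi_c$ rational and the $c$ distinct modulo $m$. The shift $\ln a\to\ln a+2\pi i/m$ multiplies these terms by distinct phases. Each term is thus a linear combination of shifts of $\psi$, and is itself entire. Hence $\psi$ is a finite sum of real powers $a^\beta$.

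If the largest exponent $\beta$ exceeded $1$, the left side of (22) would contain an unmatched term proportional to $(2\beta+7)a^{\beta+m}$. If the smallest nonzero exponent $\beta$ were below $1$, it would contain an unmatched negative power, proportional to $b\beta a^{\beta-1}$. Therefore $\psi=\psi^{(0)}+\psi^{(1)}a$.

The coefficient of $a^{m-1}$ in (22) now gives $\psi^{(0)}=0$. The constant term then gives $\psi^{(1)}=0$. So the right side vanishes, which means $f_\phi=0$ and $f_PV_\phi=0$. Since $f$ depends on $z$, we conclude that $V_\phi=0$.

For a real scalar, tachyonic or Born-Infeld field with constant potential, $P$ is conserved. Together with subsection A, this proves:

**Theorem 2.** *Let the background consist of dust and radiation, with any fixed curvature. A real scalar field (canonical or phantom), a tachyonic field, or a generalized Born-Infeld field with $\alpha>0$ is integrable if and only if its potential is constant. Moreover, no model of the form (13) with $V_{\phi\phi}\not\equiv0$ is integrable in $|\Pi|<\Pi_0$.*

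Both fluids are needed. There are integrable nonconstant potentials with dust alone [12], and with radiation and curvature [13].

The theorem separates the two field descriptions of the GCG. The Born-Infeld one, with constant $V$, is integrable in every background. The real scalar one has a nonconstant potential for every $\alpha$, so it is never integrable with dust and radiation.

### C. Fixed abundances

Symmetry searches usually look for integrals polynomial in the momenta at given $(R,M)$. For the canonical field, we now show that the assumption of algebraic dependence on the abundances can be dropped for such integrals.

With $u=\ln a+\phi$ and $v=\ln a-\phi$, the Friedmann constraint is

$$
p_up_v=\Lambda\equiv\tfrac12a^2(Q+q_*+a^4V).
$$

On the constraint, a polynomial in the momenta takes the form $F=\sum_{j=j_-}^{j_+}c_j(u,v)\,p_u^j$. It is conserved when

$$
\partial_vc_j+\Lambda\,\partial_uc_{j+2}+(j+2)\Lambda_uc_{j+2}=0\quad\text{for all }j. \tag{23}
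$$

In particular, $c_{j_+}$ depends only on $u$, and $\Lambda^{j_-}c_{j_-}$ only on $v$.

The even and odd parts of $F$ define Killing tensors of the metric $\Lambda\,du\,dv$. For each rank, the Killing equations prolong to a closed linear first-order system, with coefficients polynomial in the inverse metric and in derivatives of the metric [19]. The solutions thus form a finite-dimensional space. By analyticity, their jets at a point are determined by linear equations rational in $\mu=(R,M)$.

Exclude those $\mu$ at which a nonzero minor of these equations vanishes identically in $(u,v)$. Over all $j_\pm$, this removes countably many proper algebraic sets. For the remaining $\mu$, each solution space has constant dimension, and its jets at a generic point have a basis rational in $\mu$.

Suppose one of these spaces contains a nonconstant integral, and take $j_+-j_-$ minimal. We work modulo additive constants. By minimality, a solution is determined by $c_{j_+}$, and also by $\Lambda^{j_-}c_{j_-}$. By finite dimensionality, a finite jet of either function suffices.

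Choose a nontrivial solution jet at a generic point $(u_0,v_0)$, rational in $\mu$. Matching the jet of $\Lambda^{j_-}c_{j_-}$ determines the solution jet at $(u,v_0)$. Matching the jet of $c_{j_+}$ then determines it at $(u,v)$. Both steps are linear algebra, so $dc_0$ and all $c_j$ with $j\neq0$ are rational in $\mu$.

It remains to integrate $dc_0$. The operator $\partial_v$ raises the order of any pole in $\mu$ whose location depends on $v$. Descending from $j_+$ in (23) shows that $\partial_vc_0$ has no such pole. Neither has $\partial_uc_0$, because $\partial_v\partial_uc_0=\partial_u\partial_vc_0$. By the symmetry $u\leftrightarrow v$, the poles of $dc_0$ do not depend on $u$ either. Its denominator is therefore a polynomial in $\mu$ alone, and $c_0$ can be taken rational in $\mu$.

The model is then integrable in the sense of section II, and Theorem 2 gives:

**Corollary.** *Fix $k$ and a nonconstant analytic potential for a canonical field. For all $(R,M)$ outside a countable union of algebraic curves, there is no nonconstant integral polynomial in the momenta, of any degree, even one conserved only on the Friedmann constraint.*

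For $k=0$, rescaling $a$ shows that at most countably many values of $M^4/R^3$ are exceptional.

## V. Exact solutions with several isentropic components

### A. General solution with dust and radiation

Theorem 2 shows that a solvable non-barotropic model must lie outside the three families above. Take $k=0$ and

$$
K=\tfrac12\Pi^{4/3}+\lambda\left(1-\tfrac32\sigma\phi\,\Pi^{1/3}\right)^4,\qquad \lambda>0,\quad0<\sigma<1,\quad\Pi>0. \tag{24}
$$

At $\sigma=0$ this would be a cosmological constant plus dark radiation.

The variables $\chi=\frac32\phi P^{1/3}$ and $y=P^{2/3}$ satisfy $\{\chi,y\}=1$. Define

$$
\xi=a-\sigma\chi,\qquad\zeta=\sigma a-\chi,\qquad\Sigma=1-\sigma^2.
$$

Then $W=\frac12y^2+\lambda\xi^4$. The field is not barotropic, since $\{W,W_a\}=12\lambda\sigma y\xi^2\not\equiv0$.

In these variables the flat equations have the form familiar from conformally coupled fields, where quartic terms can be separated [13]. Dust is compatible with the separation here because $a$ is linear in $\xi$ and $\zeta$. Indeed, Eq. (3) gives

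$$
\chi'=y,\qquad\chi''=4\lambda\sigma\xi^3,\qquad a''=M+4\lambda\xi^3.
$$

Hence $\zeta''=\sigma M$, and

$$
F=\tfrac12(\sigma p-y)^2-\sigma M(\sigma a-\chi) \tag{25}
$$

is conserved. The Friedmann equation becomes

$$
\xi'^2=\zeta'^2+2\Sigma(R+Ma+\lambda\xi^4)=2(\Sigma\lambda\xi^4+M\xi+\Sigma R+F). \tag{26}
$$

The general solution is therefore

$$
\zeta=\tfrac12\sigma M\eta^2-\zeta_1\eta+\zeta_0,\qquad
\eta-\eta_0=\pm\int\frac{d\xi}{\sqrt{2(\Sigma\lambda\xi^4+M\xi+\Sigma R+F)}}, \tag{27}
$$

with $F=\frac12\zeta_1^2-\sigma M\zeta_0$, and

$$
a=\frac{\xi-\sigma\zeta}{\Sigma},\qquad\chi=\frac{\sigma\xi-\zeta}{\Sigma},\qquad
P=\chi'^{\,3/2},\qquad\phi=\frac{2\chi}{3\sqrt{\chi'}}. \tag{28}
$$

It holds for all abundances and all initial data in the domain of (24), with one fixed Lagrangian.

### B. Dynamical properties and stability

The field has no ghost when $K_{\Pi\Pi}>0$. Its perturbations propagate with $c_s^2=\Pi K_{\Pi\Pi}/K_\Pi$ [20]. Using $3P\partial_P=\chi\partial_\chi+2y\partial_y$, one finds

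$$
3a^4\,\Pi K_\Pi=2y^2-4\lambda\sigma\chi\xi^3, \tag{29}
$$

$$
9a^4\,\Pi^2K_{\Pi\Pi}=2y^2+12\lambda\sigma^2\chi^2\xi^2+8\lambda\sigma\chi\xi^3. \tag{30}
$$

For each $\phi$, the conditions $\xi>0$ and $K_{\Pi\Pi}>0$ select an interval of $\Pi$. This follows from (30) for $\phi\geq0$, and from Descartes' rule of signs in $\Pi^{1/3}$ for $\phi<0$. On that branch, $\mathcal L=\Pi K_\Pi-K$ is a single-valued function of $\phi$ and $\dot\phi=K_\Pi$.

Let $R,M>0$ and $\omega=\sqrt{2\Sigma\lambda}$. Consider the solutions with $\xi\to+\infty$ as $\eta\to0^-$, in the open set

$$
\zeta_0>0,\qquad 4\sigma\zeta_1>\omega\zeta_0^2. \tag{31}
$$

For $\eta<0$ one has $\zeta>0$ and $\zeta'\leq-\zeta_1$. As long as $a>0$, Eqs. (26) and (28) give

$$
\xi>0,\qquad\xi'>\omega\xi^2,\qquad\Sigma a'>\sigma\zeta_1,\qquad\Sigma y=\sigma\xi'+|\zeta'|>0. \tag{32}
$$

The universe therefore expands monotonically from $a=0$, reached at a finite conformal time in the past. As $\eta\to0^-$, one has $a\simeq1/(\Sigma\omega|\eta|)$, $H\to\Sigma\omega$ and $\ddot a/(aH^2)\to1$. This is a de Sitter phase.

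From (32), $2y^2>4\lambda\sigma^2\xi^4/\Sigma$. Since $\Sigma\chi<\sigma\xi$, expression (29) is positive.

Expression (30) is clearly positive for $\chi\geq0$. For $\chi<0$, integrating $\xi'>\omega\xi^2$ gives $\omega\xi|\eta|<1$. Also $\zeta\leq|\eta||\zeta'|+\zeta_0$. By (31),

$$
\omega\xi\,\Sigma|\chi|=\omega\xi(\zeta-\sigma\xi)\leq|\zeta'|+\frac{\omega\zeta_0^2}{4\sigma}<2|\zeta'|.
$$

It follows that

$$
\Sigma^2y^2\geq4\sigma\xi'|\zeta'|>4\sigma\omega\xi^2|\zeta'|>4\Sigma^2\lambda\sigma|\chi|\xi^3,
$$

so (30) is positive in this case too. We have proved:

**Theorem 3.** *The non-barotropic model (24) is integrable in a flat universe with dust and radiation, and its general solution is (27)–(28). For all $R,M>0$, the solutions (31) evolve from a big bang to de Sitter space. Along them $K>0$, $K+\mathcal L>0$, $K_{\Pi\Pi}>0$ and $c_s^2>0$ at all times.*

By (29) and (30), $c_s^2$ tends to $1/3$ at the big bang. It grows without bound in the de Sitter limit, so late-time propagation is superluminal.

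### C. Inclusion of curvature

Finally, let $Q=R+Ma-ka^2/2$, with all three abundances free, and take

$$
K=3\phi\,\Pi^{4/3}+3\Pi^{2/3}. \tag{33}
$$

This field is not barotropic, since $\{W,W_a\}=12aP$. With $\theta=P^{-1/3}$, Eq. (3) gives

$$
\theta'=1,\qquad a''=M+\left(6\theta^{-2}-k\right)a. \tag{34}
$$

These are background equations of the holographic model of Li and Miao [16], who noted their solvability. What we need is an integral that is algebraic in $k$.

Put $G=M+(6\theta^{-2}-k)a+3p/\theta$. Differentiating twice with (34) gives

$$
G'=(3\theta^{-2}-k)p+\frac{3M}\theta+\left(\frac6{\theta^3}-\frac{3k}\theta\right)a,\qquad G''=-kG.
$$

Thus $F=G'^2+kG^2$ is conserved, and it is polynomial in $H$, $M$ and $k$. The bound $N\geq4$ in Theorem 1 is therefore optimal.

## VI. Conclusions

We have determined when the first-order formalism of Ref. [5] has a complete solution generated by an integral algebraic in the abundances. With four or more isentropic components, the integrable fields are exactly the barotropic ones, and this threshold is sharp. For real scalar, tachyonic and generalized Born-Infeld fields, dust and radiation already force the potential to be constant. In particular, the GCG remains integrable in its Born-Infeld form but not in its real scalar form.

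Exact solvability with both fluids survives for other Lagrangians. The model (24) has a general solution in closed form, with an open set of accelerating histories free of ghost and gradient instabilities.

For two or three components we have not classified all integrable Lagrangians, and the models (24) and (33) show that the list goes beyond the barotropic ones. We have also not excluded integrals at the exceptional abundances of the Corollary, or integrals that are both non-polynomial in the momenta and transcendental in the abundances.
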